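\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wB}{\widetilde{B}}

\title{Sarkisov links centred on space curves \\ of degree up to 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Noether--Fano inequality, a curve which is the centre of a Sarkisov link from $\PP^3$ has degree at most 15. We show that every degree up to 15 occurs, using divisorial extractions from singular curves. In degree 15 our link is a Cremona involution of degree 95, and we prove that it cannot be factorised without a centre of degree 15.
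\end{abstract}

\section*{Introduction}

\paragraph{Centres of Sarkisov links.}
We work over $\CC$. Every Cremona transformation of $\PP^3$ is a composite of Sarkisov links \cite{corti1}. A link from $\PP^3$ begins with a \emph{Mori extraction} $\sigma\colon X\to\PP^3$, that is, an extremal divisorial contraction from a $\QQ$-factorial terminal 3-fold. The \emph{centre} of the link is the image of the exceptional divisor.

Suppose that the centre is a curve $\Gamma$ of degree $d$. Then some mobile linear system of surfaces, of degree $n$ say, has multiplicity $m>\tfrac n4$ along $\Gamma$. This is the Noether--Fano inequality. Intersecting two of these surfaces gives $dm^2\leq n^2$, and hence the classical bound
\[ d\leq 15. \]
We consider two questions about this bound. Which of the degrees that it allows really occur? And can the largest of them be avoided by choosing a better factorisation?

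\paragraph{Earlier constructions.}
Blanc \& Lamy \cite{bl} classify the smooth space curves whose blowup is a weak Fano 3-fold, and obtain links with a smooth centre of each degree $d\leq11$. Zikas \cite{zikas1} finds further links centred on curves in a smooth cubic surface. Prokhorov \& Reid \cite{pr} \S6.3 construct a link centred on a curve of degree 7 with a triple point, where $\sigma$ is a symbolic blowup and $X$ is not Gorenstein. Ducat \cite{ducat} extends their construction to other Fano 3-folds, using curve singularities of multiplicity up to 5. We know of no earlier link from $\PP^3$ whose centre has degree greater than 12.

\paragraph{The main result.}
Once singular curves are taken into account, the classical bound is the only restriction on the degree.

\begin{thm}\label{mainThm}
There is a Sarkisov link from $\PP^3$ centred on an irreducible curve of degree $d$ if and only if $1\leq d\leq15$.
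\end{thm}

For $d\geq12$ we find $\Gamma$ as a component of the base curve $\Gamma\cup B$ of a pencil of quartic surfaces, as summarised in Table \ref{cases}. For $d=15$ we also answer the second question.

\begin{thm}\label{secondThm}
Let $\Gamma$ be a very general member of the family of curves of degree 15 in \S\ref{family}. The link centred on $\Gamma$ is an involution $\iota\in\Bir(\PP^3)$, given by surfaces of degree 95 with multiplicity 24 along $\Gamma$.

Counting modulo 2 the occurrences of this link in a Sarkisov factorisation defines a homomorphism $\Bir(\PP^3)\to\ZZ/2$. In particular, every factorisation of $\iota$ contains a link centred on a curve projectively equivalent to $\Gamma$.
\end{thm}

The idea of obtaining a quotient of $\Bir(\PP^3)$ from a link which appears in no relation is due to Zikas \cite{zikas2}, who applies it to smooth curves of degrees 8 to 11.

In \S1 we give a criterion for a pencil of quartics to produce a link. We prove Theorem \ref{mainThm} in \S2 and Theorem \ref{secondThm} in \S3.

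\begin{table}[h]
\def\arraystretch{1.4}
\caption{The pencils used in this paper. Here $S$ is the general member.}
\begin{center}
\begin{tabular}{c|ccc}
$d$ & Residual curve $B$ & Singularities of $S$ & $R^2$ on $S$ \\ \hline
12 & an elliptic quartic $R$ & $A_1$ & $\tfrac12$ \\ \hline
13 & a line $R$ and two more lines & $2A_2+A_3$ & $\tfrac1{12}$ \\
14 & a line $R$ and one more line & $2A_2+A_3$ & $\tfrac1{12}$ \\
15 & a line $R$ & $2A_2+A_3$ & $\tfrac1{12}$
\end{tabular}
\end{center}
\label{cases}
\end{table}

\section{Links from pencils of quartics}

We produce the link from the minimal model program, without writing down equations for $\sigma$. The method of treating an anticanonical linear system as a boundary goes back to Alexeev \cite{alexeev}.

\begin{prop}\label{criterion}
Let $\sS=\langle f,g\rangle$ be a pencil of quartic surfaces with general member $S$. Assume the following.
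\begin{description}
\item[(i)] Every member of $\sS$ is irreducible. The base scheme is a reduced curve $\Gamma\cup B$, where $\Gamma$ is an irreducible component and the union $B$ of the other components is connected.
\item[(ii)] If all members are singular at a point $p$, then $p\in B$, and the quadratic parts of $f$ and $g$ at $p$ span a pencil of conics with no common singular point.
\item[(iii)] Some component $R$ of $B$ has $R^2>0$ on $S$, and every curve on $S$ meets $B$.
\end{description}
Then $\Gamma$ is the centre of a Sarkisov link from $\PP^3$.
\end{prop}

The proof takes up the rest of this section. For a divisor $E$ over a birational model $Z$ of $\PP^3$, write $a(E,Z)$ for its discrepancy and $v_E(\sS_Z)$ for the multiplicity along $E$ of the birational transform $\sS_Z$ of the pencil. An exceptional divisor $E$ over $\PP^3$ is \emph{crepant} if $a(E,\PP^3)=v_E(\sS)$. A divisor is \emph{horizontal} if $f/g$ restricts to a nonconstant function on it.

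\paragraph{Step 1.} \emph{The pair $(\PP^3,\sS)$ is canonical and all crepant divisors are horizontal.}

Let $T\to\PP^3$ be the blowup of the finitely many points in (ii). The exceptional planes are crepant and horizontal. By (ii), at each base point of $\sS_T$ some member $S_0$ is smooth. So if $E$ is exceptional over $T$ with centre in the base locus, then
\[ a(E,T)\geq v_E(S_0)\geq v_E(\sS_T), \]
and the first inequality is strict when the centre is a point. Thus the pair is canonical, and the remaining crepant divisors are centred on base curves of $\sS_T$.

Such a base curve is either a component of $\Gamma\cup B$ or a fixed line of one of the pencils of conics. By (i) and (ii), \emph{every} member is smooth at its generic point. The displayed inequalities then show that all members have the same multiplicity along a crepant divisor $E$, which means that $E$ is horizontal.

Since $f,g$ generate the ideal of $\Gamma$ at its generic point, the only crepant divisor with centre $\Gamma$ is the ordinary blowup $F$. The others, $E_1,\ldots,E_N$, have centres in $B$. They are finite in number because they are divisors of discrepancy zero for the klt pair $(\PP^3,\Delta)$, where $\Delta$ is half the sum of two general members of $\sS$.

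\paragraph{Step 2.} \emph{The extraction and the K3 fibration.}

Any set of exceptional divisors of discrepancy $\leq0$ over a klt pair can be extracted by a projective morphism from a $\QQ$-factorial variety (\cite{bchm} Corollary 1.4.3). This gives morphisms
\[ V\longrightarrow X\stackrel{\sigma}{\longrightarrow}\PP^3, \]
where $\sigma$ extracts only $F$ and $V\to X$ extracts the $E_i$. Then $X$ has Picard rank 2, and $\sS_X\subset|{-K_X}|=|4H-F|$, where $H$ is the class of a plane. By (i), all members of $\sS_X$ are prime divisors.

The 3-fold $V$ is terminal. The pencil $\sS_V\subset|{-K_V}|$ has no base curve, as this would give another crepant divisor. Since $V$ is $\QQ$-factorial, it follows that $\sS_V$ is free. Its general member $\wS$ is a smooth K3 surface, the minimal resolution of $S$. Let $\wB\subset\wS$ be the preimage of $B$. It is connected, and it is the union of the nonempty curves $E_i\cap\wS$.

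\paragraph{Step 3.} \emph{Positivity of discrepancies.}

\begin{lem}\label{positive}
Let $X\dashrightarrow Z$ be a birational contraction to a normal projective variety with $K_Z$ $\QQ$-Cartier. Assume that $a(G,Z)=0$ for every contracted divisor $G\subset X$, and set $\alpha_i=a(E_i,Z)$. Then the pullback of $-K_Z$ to $\wS$ is $\QQ$-linearly equivalent to the effective divisor
\[ P=\sum\alpha_iE_i|_{\wS}. \]
If $P\neq0$, then $\alpha_i>0$ for all $i$.
\end{lem}

\begin{proof}
The pair $(Z,\sS_Z)$ is crepant birational to $(\PP^3,\sS)$, so $\alpha_i=v_{E_i}(\sS_Z)\geq0$. Extracting the $E_i$ and the divisors $G$ from $Z$ gives another K3 fibration as in Step 2. It is isomorphic to $V$ in codimension 1, and has the same general fibre $\wS$. Pulling back a general member of $\sS_Z$ to it gives the formula for $P$.

Suppose that $\Supp P$ is a nonempty proper subset of $\wB$. By connectedness, some component $e$ of $\wB$ meets $\Supp P$ without being contained in it. Then $P\cdot e>0$, so $e$ maps to a curve in $Z$. If $e\subset E_i$, this curve is the centre of $E_i$ on $Z$. The centre therefore lies in the general member of $\sS_Z$. Hence $\alpha_i>0$, contradicting $e\not\subset\Supp P$.
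\end{proof}

\paragraph{Step 4.} \emph{$X$ is terminal and $-K_X$ is big.}

Apply Lemma \ref{positive} with $Z=X$. The curve $B$ is still in the base locus, so $P\neq0$ and all $\alpha_i>0$. Hence $X$ is terminal, and $\sigma$ is a Mori extraction.

The pullback of $-K_X$ to $V$ is $\wS+D$, where $D=\sum\alpha_iE_i$. The divisor $D|_{\wS}$ is big, since its support contains the pullback of $R$ and $R^2>0$. Thus $D+n\wS$ is big for $n\gg0$. As $D$ is effective, $D+\wS$ is big too.

Now $(X,\Delta_X)$ is klt with $K_X+\Delta_X\sim_\QQ0$ and $\Delta_X$ big. So $X$ is of Fano type, and is a Mori dream space by \cite{bchm} Corollary 1.3.2.

\paragraph{Step 5.} \emph{The anticanonical model $Z$ of $X$ is terminal, and $X\dashrightarrow Z$ is small.}

Since $-K_X$ is mobile, $X\dashrightarrow Z$ is a small modification followed by a crepant morphism. So Lemma \ref{positive} applies. We have $P\neq0$ because $-K_Z$ is ample, and hence $\Supp P=\wB$.

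Suppose that a prime divisor $G\subset X$ is contracted. It is not a member of $\sS_X$, since these are big, so it is horizontal. Let $C$ be a component of $G\cap\wS$; it is not a component of $\wB$. As $v_G(\sS_Z)=a(G,Z)=0$, the centre of $G$ meets the general member of $\sS_Z$ in a finite set. Therefore $P\cdot C=0$, and $C$ is disjoint from $\wB$. This contradicts (iii).

So no divisor is contracted. An exceptional divisor of discrepancy $\leq0$ over $Z$ would now have to be one of the $E_i$, and these have $\alpha_i>0$.

\paragraph{Conclusion.}
By Step 5, $-K_X$ lies in the interior of the mobile cone, and $X$ has a small modification which is a $\QQ$-factorial terminal weak Fano 3-fold of Picard rank 2. Play the 2-ray game on it in both directions (\cite{corti2} \S2.2). Apart from a possible flop over $Z$, all steps are $K$-negative. So we stay in the Mori category and reach a Mori fibre space at each end. Since $H$ spans one edge of the mobile cone, one of the two ends is $\sigma\colon X\to\PP^3$. This proves Proposition \ref{criterion}.

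\section{Singular curves of degrees 12 to 15}

\subsection{Degrees 13, 14 and 15}\label{family}

Let $x,y,s,t$ be coordinates on $\PP^3$ and fix a squarefree form $\delta\in\CC[x,y]$ of degree $k\in\{0,1,2\}$. Choose general forms
\[ m,\quad q,\quad a_1,a_2,\quad b_1,b_2\quad\in\CC[x,y] \]
of degrees $1,2,3,3,4,4$, subject to the condition that $\delta$ divides $q$, $b_1$ and $b_2$. Our pencil is spanned by
\begin{equation}\label{pencil}
f=xc+sa_1+b_1,\qquad g=yc+sa_2+b_2,\qquad\text{where}\quad c=s(t^2-s^2)+qt+ms^2.
\end{equation}
The base locus contains the line $R=V(x,y)$. The cubic $V(c)$ meets $R$ transversely at the three points
\[ p_1,p_2=(0:0:1:\pm1),\qquad p_3=(0:0:0:1). \]
The base locus also contains the $k$ lines $V(s,\delta)$, which pass through $p_3$. Let $B$ be the union of $R$ and these lines. We check the conditions of Proposition \ref{criterion}.

\paragraph{The base curve.} Put
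\[ U=ya_1-xa_2,\qquad W=yb_1-xb_2,\qquad N=a_1b_2-a_2b_1. \]
Then
\begin{equation}\label{identities}
yf-xg=sU+W,\qquad Ub_1=a_1W+xN,\qquad Ub_2=a_2W+yN.
\end{equation}
By generality $W$ is squarefree and coprime to $U$, and $b_1/\delta$ is coprime to $b_2/\delta$. So \eqref{identities} shows that $W/\delta$ and $N/\delta$ are coprime.

Away from $R$ we have $U\neq0$ on the base scheme, which is given by $s=-W/U$ and $c=-N/U$. After substituting for $s$, the second equation becomes
\begin{equation}\label{curve}
-WU^2t^2+qU^3t+(W^3+mW^2U+NU^2)=0.
\end{equation}
The three coefficients have greatest common divisor $\delta$, and this factor gives the $k$ lines. When $q=m=0$ the discriminant of \eqref{curve} has a simple zero at each root of $W/\delta$. It is therefore not a square for general $q,m$, and the other factor of \eqref{curve} defines a reduced irreducible curve $\Gamma$. Along $R$ we have $df\wedge dg=c^2\,dx\wedge dy$. So the base scheme is a generically reduced complete intersection, hence reduced, and
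\[ \deg\Gamma=16-1-k=15-k. \]

\paragraph{Irreducibility of the members.}
After a linear change of $x,y$, any given member has the form
\begin{equation}\label{member}
xc+sa+b=0,\qquad a=a_0y^3+x(\cdots),\quad b=b_0y^4+x(\cdots).
\end{equation}
Here $a_0$ and $b_0$ are, up to nonzero factors, the values of $U$ and $W$ at $x=0$. They do not both vanish, and for the general member neither does.

The irreducibility of all members is an open condition on the pencil, so we can check it when $q=m=0$. Then \eqref{member} reads $xst^2=xs^3-sa-b$. The right-hand side is not divisible by $x$, and it is not divisible by $s$ since $b\neq0$. Hence the member is irreducible, and (i) holds.

\paragraph{The singular points.}
At a base point off $R$, the $s$-derivative of $yf-xg$ is $U\neq0$, so some member is smooth there. Along $R$ all members are smooth except at the $p_i$. At $p_i$ the functions $x,y,c$ are local coordinates, and the quadratic parts of $f$ and $g$ are $xc$ and $yc$. This proves (ii).

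By \eqref{member}, the general member $S$ has leading terms $xc+a_0y^3$ at $p_1,p_2$ and $xc+b_0y^4$ at $p_3$. These are singularities of types $A_2,A_2,A_3$. The line $R$ is the $c$-axis, so it meets an end curve of each exceptional chain. Therefore
\[ R^2=-2+\tfrac23+\tfrac23+\tfrac34=\tfrac1{12}>0. \]

\paragraph{Curves disjoint from $B$.}
Write the equation of $S$ as $xc'+y^3l$, where $l=a_0s+b_0y$. The function
\begin{equation}\label{tau}
\tau=\frac lx=-\frac{c'}{y^3}
\end{equation}
is regular on $S\setminus R$. The closures of its fibres are the plane cubics $C_\tau=V(l-\tau x,\,c'+\tau y^3)$. On the plane $l=\tau x$ we use coordinates $x,y,t$, and $s$ becomes a nonzero linear form in $x,y$. Then $C_\tau$ has an equation
\[ st^2+qt+(\text{a cubic in }x,y)=0, \]
so it is smooth at $p_3$, with tangent line $s=0$.

An irreducible curve $C\subset S$ disjoint from $B$ lies in a fibre of $\tau$ and misses $p_3$. So it is a line or a conic. If it is a conic, then the rest of $C_\tau$ is the line $s=0$, and both $q$ and $b$ vanish on this line. By generality the only common roots of $q$ and $b$ are those of $\delta$. The line is then a component of $B$, and it meets $C$, a contradiction.

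Now let $L\subset\PP^3$ be any line disjoint from $B$. Then $x,y$ are coordinates on $L$, and $s,\delta$ have no common zero on $L$. So the forms $sa+b$ with $\delta\mid b$ restrict onto the space of all quartics on $L$. Containing $L$ therefore imposes five independent conditions on $(a,b)$. Lines move in a 4-dimensional family, so the general $S$ contains no such line. This proves (iii).

\begin{rmk}
For $k=0$ the curve $\Gamma$ has four branches at each of $p_1,p_2$ and five at $p_3$, indexed by the roots of $U$ and $W$ respectively. These are the singularities $\Gamma_{(4,0)}$ and $\Gamma_{(5,0,0)}$ of \cite{ducat} Proposition 2.3, whose local Mori extractions were constructed by Ducat using unprojection.
\end{rmk}

\subsection{Degree 12}\label{twelve}

Fix a point $p\in\PP^3$ and a matrix
\[ \begin{pmatrix} Q_0&Q_1&Q_2\\ Q_0'&Q_1'&Q_2'\end{pmatrix} \]
of general quadrics through $p$. Let $\sS$ be spanned by the two minors which involve the first column. Its base locus consists of the elliptic quartic $B=R=V(Q_0,Q_0')$ and the curve $\Gamma$ where the matrix drops rank. At $p$ this curve has the triple point used in \cite{pr}.

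The quadrics through $p$ form a very ample system on the blowup of $p$. So the general degeneracy locus there is a smooth connected curve, by Bertini's theorem and \cite{fl}, and it has degree 12. Hence $\Gamma$ is irreducible of degree 12 and the base scheme is reduced. The general member $S$ is smooth apart from a node at $p$, where the tangent cones move in a pencil. This gives (ii), and also $R^2=\tfrac12$.

For $z\in\PP^2$ let $C_z=V(\sum z_iQ_i,\,\sum z_iQ_i')$. The pencils of quadrics through $p$ form a 14-dimensional family. Those with a base line or a reducible member have codimension at least 2, and those with a base plane have codimension at least 3. So every $C_z$ is a curve, and all but finitely many are reduced and irreducible.

Each member of $\sS$ is swept out by the curves $C_z$, with $z$ on a line through $(1:0:0)$, and is therefore irreducible. On $\wS$ these curves give an elliptic fibration with $R$ as a fibre. All of them are irreducible and pass through $p$, so every curve on $S$ meets $R$. This proves (i) and (iii).

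\subsection{Proof of Theorem \ref{mainThm}}

The bound $d\leq15$ was recalled in the introduction, and links with $d\leq11$ are given in \cite{bl}. For $12\leq d\leq15$ apply Proposition \ref{criterion} to the pencils of \S\ref{family} and \S\ref{twelve}. \qed

\section{The link of degree 15}

We now study the pencil \eqref{pencil} with $k=0$ and very general coefficients. We keep the notation $X$ and $Z$ of \S1.

\subsection{The involution}

\begin{lem}\label{model}
The divisor $-K_X$ is nef with $(-K_X)^3=\tfrac1{12}$, and $X\to Z$ is an isomorphism near the general member of $\sS_X$. The base locus of $\sS_X$ is $R$. Along $R$ the 3-fold is smooth except at three points of type $\tfrac1r(1,1,-1)$, with $r=3,3,4$, where $f$ and $g$ are orbinates of weight 1.
\end{lem}

\begin{proof}
Consider the divisor $P$ of Lemma \ref{positive} for $X$. It contains $R$ with coefficient 1, and it is nef over $S$ because $-K_X$ is $\sigma$-ample. By the negativity lemma, $P$ is at most the pullback of $R$. So each exceptional curve $e$ of $\wS\to S$ has coefficient less than 1 in $P$. If $e\subset E_i$ mapped to a curve in $X$, we would have $\alpha_i\geq1$, as $X$ is smooth in codimension 2. Hence all these curves are contracted, and the general member of $\sS_X$ is isomorphic to $S$, with $-K_X|_S=R$.

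It follows that $R$ is the base locus and $-K_X\cdot R=(-K_X)^3=\tfrac1{12}$. So $-K_X$ is nef, and the finitely many curves contracted by $X\to Z$ are disjoint from $S$.

Where $S$ is smooth, so is $X$. At an $A_{r-1}$ point of $S$, the curve $R$ generates the local class group. The index 1 cover of $X$ therefore restricts to the smooth cover of $S$, in which the preimage of $R$ is a coordinate axis. So the index 1 cover is smooth and $f,g$ are two of the orbinates.
\end{proof}

Thus $P$ is the pullback of $R$ to $\wS$. The function \eqref{tau} defines an elliptic fibration on $\wS$. The general cubic $C_\tau$ meets $R$ only at $p_3$, where it is tangent to the other plane of the tangent cone of $S$. So the curve $e$ at the far end of the $A_3$ chain is a section. The other seven components of $\wB$ form the fibre at infinity, of type $\widetilde E_6$. By condition (iii) any component of another fibre meets $e$, so all other fibres are irreducible.

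Let $\iota$ be inversion in the group law with zero section $e$. This is defined on the generic member of the pencil, so it gives an element of $\Bir(\PP^3)$. It acts on the relative minimal model $V\to\PP^1$ as an isomorphism in codimension 1. It preserves $\wB$, so it permutes the $E_i$. Hence $\iota$ acts on $X$ as an isomorphism in codimension 1, and biregularly on $Z$.

On $\wS$, the map $\iota^*$ fixes $P$, and it acts by $-1$ on the orthogonal complement of the components of $\wB$. The class $H-12P$ lies in this complement and is nonzero, having square $-8$. So $\iota^*H=24P-H$ on $\wS$, and $\Cl(X)$ restricts injectively to $S$. Since $\iota$ is regular near $S$, we get
\[ \iota^*H=-24K_X-H=95H-24F \]
on $X$. In particular $\iota$ exchanges the two edges of the mobile cone. The link therefore ends on $\PP^3$ and is the map $\iota$, which proves the first part of Theorem \ref{secondThm}.

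\subsection{The singularities of $Z$}

\begin{lem}\label{singularities}
At every point of $Z\setminus R$, the general hyperplane section is smooth or of type $A_1$ or $A_2$.
\end{lem}

\begin{proof}
Let $\sU$ be the 14-dimensional space of quartics \eqref{member}, with parameters $m,q,a,b$ and with $q$ squarefree. For each fixed point of $\PP^1$, the map sending a pencil to the corresponding member in $\sU$ is linear and surjective. So a very general pencil avoids any given countable union of subvarieties of codimension 2 in $\sU$. We use this twice.

First, all members have Du Val singularities. Indeed, a member is smooth on $V(x)\setminus R$, since $(a_0,b_0)\neq(0,0)$. A singular point with $x\neq0$ lies on the smooth quadric $\partial c/\partial t=2st+q=0$. The space $\sU$ is stable under adding $x^2$ times any quadric in $x,y,s$. So a singularity at a given point of the quadric imposes three conditions, and a degenerate Hessian imposes a fourth. Outside codimension 2, then, a member has only nodes off $R$. Its singularities at the $p_i$ are isolated with quadratic part of rank 2, so they are of type $A$.

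Second, the minimal resolution of every member has Picard rank at most 10. A Du Val quartic has finitely many lines and singular points. A projective equivalence between members of $\sU$ which preserves $R$ and $p_3$ also preserves the planes $x=0$ and $s=0$ of the tangent cone at $p_3$. Comparing the terms in $t$ shows that it has the form
\[ (x,y,s,t)\mapsto(\lambda_1x,\ \lambda_2y+\lambda_3x,\ s,\ \pm t). \]
So the map from the Du Val locus in $\sU$ to the moduli space of quartic K3 surfaces has fibres of dimension at most 3. By the Torelli theorem, the surfaces of Picard rank at least 11 form countably many subvarieties of dimension at most 9. Their preimages in $\sU$ have codimension at least 2.

Now let $S_0$ be any member of $\sS_Z$. The pair $(Z,S_0)$ is crepant birational to the corresponding plt pair on $\PP^3$. So $S_0$ is a Du Val K3 surface, with the same minimal resolution. By Lemma \ref{model} it has singularities $2A_2+A_3$ on $R$. Its other singularities therefore have total rank at most $10-1-7=2$. Every point of $Z\setminus R$ lies on a member $S_0$, which is Cartier there, and the lemma follows.
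\end{proof}

\subsection{Excluding maximal centres}

The next argument follows the methods of Corti, Pukhlikov \& Reid \cite{cpr}. The estimate at $cA$ points is that of Krylov, Okada, Paemurru \& Park \cite{kopp}.

\begin{prop}\label{rigid}
For every mobile linear system $\sM\subset|{-nK_Z}|$, the pair $(Z,\tfrac1n\sM)$ is canonical.
\end{prop}

\begin{proof}
We first find a finite morphism from $Z$. By Lemma \ref{model} and adjunction, $R=V(f,g)$ is an orbifold $\PP^1$ on which $-K_Z$ restricts to
\[ D=K_{\PP^1}+\tfrac23p_1+\tfrac23p_2+\tfrac34p_3. \]
Both $\lfloor3D\rfloor$ and $\lfloor8D\rfloor$ have degree 0. So there is a section of degree 3 vanishing only at $p_3$, and one of degree 8 vanishing only at $p_1,p_2$. They lift to sections $u,v$ on $Z$, because $H^1$ and $H^2$ of all multiples of $K_Z$ vanish by the Kawamata--Viehweg theorem and duality. We obtain a finite morphism
\[ (f:g:u:v)\colon Z\to\PP(1,1,3,8). \]

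Suppose that the pair is not canonical, and pull it back to $X$. By \cite{corti1} Proposition 2.10 there is a Mori extraction $Y\to X$ whose exceptional divisor $E$ has negative discrepancy for the pair. Let $M_1,M_2\in\sM$ be general, so that $-K_Z\cdot M_1\cdot M_2=\tfrac1{12}n^2$. There are three cases, according to the centre of $E$ on $Z$.

\emph{The centre contains a point of index $r>1$.} By Kawamata's theorem \cite{kawamata}, $Y\to X$ is the weighted blowup of this point with weights $\tfrac1r(1,1,r-1)$. The pencil $\sS_Y$ is anticanonical with base curve $R$, and on its general member
\[ R^2=(-K_Y)^3=\tfrac1{12}-\tfrac1{r(r-1)}\leq0. \]
We have $\sM_Y\equiv-nK_Y-\varepsilon E$ with $\varepsilon>0$. Write the restriction of a general member of $\sM_Y$ to this surface as $\gamma R+M'$, where $M'$ is effective and does not contain $R$. Intersecting with the pullback of $-K_Z$ gives $\gamma\leq n$. But then
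\[ 0\leq M'\cdot R=(n-\gamma)R^2-\varepsilon E\cdot R<0. \]

\emph{The centre is a curve $C$ in the Gorenstein locus.} Then $-K_Z\cdot C\geq1$ and $\sM$ has multiplicity greater than $n$ along $C$. This gives $-K_Z\cdot M_1\cdot M_2>n^2$, which is false.

\emph{The centre is a Gorenstein point $p$.} A general hyperplane section $\Sigma$ through $p$ is locally $\CC^2/G$. By Lemmas \ref{model} and \ref{singularities} we have $|G|\leq3$, and $G$ is trivial if $p\in R$. By inversion of adjunction $(\Sigma,\tfrac1n\sM|_\Sigma)$ is not log canonical at $p$, and the same holds on $\CC^2$. For such a mobile system on a smooth surface, two general members have local intersection number greater than $4n^2$ (\cite{corti2} Theorem 3.1). Hence
\[ (M_1\cdot M_2\cdot\Sigma)_p>\frac{4n^2}{|G|}. \]
The same inequality then holds for every Cartier divisor through $p$ which contains no component of $M_1\cap M_2$.

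If $p\in R$, take such a divisor in the free system $|{-24K_Z}|$. This gives $2n^2>4n^2$. If $p\notin R$, we may assume that $f(p)\neq0$ and $g(p)=u(p)=v(p)=0$. The sections $g^8,uf^5,v$ have only finitely many common zeros, so we can take the divisor in $|{-8K_Z}|$. This gives $\tfrac23n^2>\tfrac43n^2$. Both are absurd.
\end{proof}

\subsection{Proof of Theorem \ref{secondThm}}

We use the description of relations in the Sarkisov program due to Kaloghiros \cite{kaloghiros}, in the form of \cite{blz} Theorem 4.28. The groupoid of birational maps between Mori fibre spaces birational to $\PP^3$ is generated by links and isomorphisms. Its relations are generated by the trivial ones and by the elementary relations, which come from rank 3 fibrations.

Suppose that our link appears in an elementary relation. Since it is a link over a point, the rank 3 fibration is a $\QQ$-factorial terminal Mori dream space $T$ of Picard rank 3 with the following properties (\cite{blz} Definition 3.1). The divisor $-K_T$ is big, the output of the $D$-MMP is terminal for every divisor $D$, and there is a birational contraction $T\dashrightarrow X$. This contracts one divisor $E$.

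The map from $T$ to its anticanonical model contracts no divisor $G$. Otherwise the $(-K_T+\varepsilon G)$-MMP, for small $\varepsilon>0$, would contract $G$ with discrepancy at most 0. So $-K_T$ is in the interior of the mobile cone, and $-K_T-\varepsilon E$ is mobile for small rational $\varepsilon>0$. A sufficiently divisible multiple gives a mobile system $\sM\subset|{-nK_Z}|$ such that $E$ has discrepancy $-\varepsilon$ for $(Z,\tfrac1n\sM)$. This contradicts Proposition \ref{rigid}.

Hence the link appears in no elementary relation. Send it and its composites with isomorphisms to $1\in\ZZ/2$, and send all other generators to 0. Since $\iota=\iota^{-1}$, this respects the trivial relations too. It restricts to a homomorphism $\Bir(\PP^3)\to\ZZ/2$ taking $\iota$ to 1, as required. \qed

\end{document}
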